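\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Eps}{\tfrac{1}{\eps}}
\newcommand{\dmin}{d_{\min}}
\newcommand{\dmax}{d_{\max}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ABC}{\textsf{ABC}}
\newcommand{\WSPD}{\textsf{WSPD}}
\newcommand{\SSPD}{\textsf{SSPD}}

\title{Approximate Biclique Covers via the Greedy Permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buchin et al.\ proved that the distances among any $n$ points in a metric space can be covered by $O(\frac{n}{\eps}\log n)$ bicliques, such that the distances within each biclique agree up to a factor of $1+\eps$. We give a short direct proof, in which every biclique is a ball and a ring around a point of the greedy permutation.

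The proof also improves the bound to $O(\frac{n}{\eps}\log\frac{1}{\eps})$, which was previously known only in Euclidean space of fixed dimension. We show that the bicliques can be made edge-disjoint, and that the new bound is tight.
\end{abstract}

\section{Introduction}

For a set $P$ of $n$ points, a \emph{pair decomposition} covers the complete graph on $P$ by bicliques. The best-known example is the \emph{well-separated pair decomposition} (\WSPD) of Callahan and Kosaraju \cite{CK95}, in which both sides of each biclique are small compared to the distance between them. A linear number of such bicliques suffices in $\mathbb{R}^d$ and in doubling metrics \cite{HM06}, but the uniform metric already needs $\binom{n}{2}$.

\paragraph*{Approximate biclique covers.}
Buchin et al.\ \cite{BCH26} proposed asking only that the edges of each biclique have nearly equal lengths. They call the result an \emph{approximate biclique cover} ($\Eps$-\ABC). Their main theorem on these covers \cite[Theorem~3.3]{BCH26} is that, for $\eps\in(0,1/2)$, any $n$ points in any metric space have a $\Eps$-\ABC{} with $O(\frac{n}{\eps}\log n)$ pairs. They add that their cover is edge-disjoint, and that it is a \emph{semi-separated pair decomposition} (\SSPD), meaning that one side of each biclique is small. They ask whether the bound is tight, and which metrics besides the Euclidean ones have an \ABC{} of linear size.

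\paragraph*{The existing proof.}
The proof in \cite{BCH26} is by induction. It removes a point $p$ of a closest pair $pq$, and decomposes the remaining points. It then pairs $p$ with thin rings that reach out to distance $n^4 d(p,q)$, and handles the points farther away by inserting $p$ into existing pairs that contain $q$. A pair can be modified up to $n$ times, so one has to track how its smallest and largest distances drift. The cutoff $n^4$ keeps this drift small, and is the source of the factor $\log n$. A separate construction, based on shifted quadtrees, removes this factor in $\mathbb{R}^d$ at the price of a factor polynomial in $d$. We know of no other proof of the general theorem.

\subsection{Our contributions}

\begin{enumerate}[label=(\Roman*),leftmargin=0.9cm]
\item \textsf{A direct proof.}
Theorem~\ref{thm:main} gives the pairs by a formula, and verifies them with the triangle inequality. There is no induction, and no pair is ever modified, so there is no drift to bound. The cover is also an \SSPD, and has $O(\frac{n}{\eps}\log\frac{2}{\eps})$ pairs in every metric space. This implies both the general and the Euclidean size bounds of \cite{BCH26} (Corollary~\ref{cor:all}).

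\item \textsf{Disjoint covers.}
An \ABC{} is not required to be edge-disjoint. If this is wanted, Theorem~\ref{thm:disjoint} provides it with the same bound, by an independent and only slightly longer argument.

\item \textsf{A matching lower bound.}
For small $\eps$ and $n\ge 1/\eps^2$, some metrics need $\Omega(\frac{n}{\eps}\log\frac{1}{\eps})$ pairs (Theorem~\ref{thm:lower}). Together with (I), this answers the two questions above.
\end{enumerate}

\paragraph*{Comparison to previous work.}
Charging a sequence of thin rings to each point is the idea of \cite{BCH26}. The greedy permutation goes back to Gonzalez \cite{Gon85} and to Dyer and Frieze \cite{DF85}. In doubling metrics, it is a standard device to let each point handle only those predecessors that lie within $O(1/\eps)$ times its insertion radius \cite{HM06,CJS15,HRR25}. In the same spirit, Chan et al.\ \cite{CGMZ05} orient the edges of a net-based spanner so that each point has outgoing edges at only $O(\log\frac1\eps)$ levels. Those works bound the number of such neighbors using the dimension. Our observation is that no such bound is needed here, because a single ring takes care of all the neighbors at a given distance. The disjoint cover is the usual net-based \WSPD{} \cite{Tal04,HM06}, with its pairs merged according to this observation. The results of \cite{BCH26} on minimum-size \WSPD{}s (see also \cite{Fon26}) are a separate topic, which we do not revisit.

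\subsubsection*{Paper organization}
Section~\ref{sec:prelim} has the definitions. The new proof is in Section~\ref{sec:cover}, and the disjoint version is in Section~\ref{sec:disjoint}. The lower bound is in Section~\ref{sec:lower}, and Section~\ref{sec:conclusions} concludes. No outside result is used in any proof.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $P$ is a set of $n\ge2$ points in a metric space with distance $d$. We write $d(x,Q)=\min_{q\in Q}d(x,q)$, with $d(x,\emptyset)=\infty$. An \emph{edge} $xy$ is a set of two distinct points of $P$, and its \emph{length} is $d(x,y)$. The \emph{spread} $\Psi$ of $P$ is the ratio of the largest edge length to the smallest.

\subsection{Pair decompositions}

\begin{definition}
A \emph{pair} $\{X,Y\}$ consists of two disjoint nonempty subsets of $P$. It \emph{covers} the edges $xy$ with $x\in X$ and $y\in Y$. The smallest and largest lengths of these edges are denoted by $\dmin(X,Y)$ and $\dmax(X,Y)$. A \emph{pair decomposition} of $P$ is a set of pairs that covers every edge. It is \emph{disjoint} if every edge is covered exactly once.
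\end{definition}

\begin{definition}[\cite{BCH26}]
A pair decomposition is a \emph{$\Eps$-\ABC} if each of its pairs satisfies $\dmax(X,Y)\le(1+2\eps)\dmin(X,Y)$. It is a \emph{$\Eps$-\SSPD} if each of its pairs satisfies $\min(\diam X,\diam Y)\le\eps\,\dmin(X,Y)$.
\end{definition}

The pairs we construct satisfy
\begin{equation}
\label{eq:good}
\dmax(X,Y)-\dmin(X,Y)\le\eps\,\dmin(X,Y)
\qquad\text{and}\qquad
\diam X\le\eps\,\dmin(X,Y),
\end{equation}
which implies both conditions, with $1+\eps$ in place of $1+2\eps$.

\subsection{The greedy permutation}

\begin{definition}
A \emph{greedy permutation} $p_1,\dots,p_n$ of $P$ starts at an arbitrary point, and takes $p_i$ to be a point of $P$ farthest from $P_{i-1}=\{p_1,\dots,p_{i-1}\}$. The \emph{insertion radius} of $p_i$ is $r_i=d(p_i,P_{i-1})$. In particular, $P_0=\emptyset$ and $r_1=\infty$.
\end{definition}

Fix such a permutation. All we need about it is the following restatement of the definition:
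\begin{equation}
\label{eq:greedy}
d(x,P_{i-1})\le r_i\le d(p_i,q)
\qquad\text{for all } x\in P \text{ and } q\in P_{i-1}.
\end{equation}

\section{Approximate biclique cover}

\subsection{Constructing an \ABC{} in any metric space}
\label{sec:cover}

\begin{theorem}
\label{thm:main}
For any set $P$ of $n$ points in a metric space and any $\eps\in(0,1)$, one can construct a pair decomposition with $O(\frac{n}{\eps}\log\frac{2}{\eps})$ pairs that is both a $\Eps$-\ABC{} and a $\Eps$-\SSPD.
\end{theorem}

\begin{proof}
Let $\xi=\eps/9$, and call the integer powers of $1+\xi$ \emph{scales}. For every $i\ge2$ and every scale $\delta$ with $\xi\delta<r_i\le2\delta$, output the ball and the ring
\[
X=\{x\in P : d(p_i,x)\le\xi\delta\},
\qquad
Y=\{y\in P : |d(p_i,y)-\delta|\le2\xi\delta\},
\]
unless $Y$ is empty. Each $i$ contributes at most $1+\log_{1+\xi}(2/\xi)=O(\frac1\eps\log\frac2\eps)$ pairs.

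If $x\in X$ and $y\in Y$, then $|d(x,y)-\delta|\le3\xi\delta\le\delta/3$. So $X$ and $Y$ are disjoint, and $\dmin(X,Y)\ge2\delta/3$. Both $\dmax(X,Y)-\dmin(X,Y)$ and $\diam X$ are at most $6\xi\delta=\eps\cdot 2\delta/3$, which gives \eqref{eq:good}.

To cover an edge $xy$, take the scale $\delta$ with $\delta\le d(x,y)<(1+\xi)\delta$. Let $i$ be the first index for which both $x$ and $y$ are within distance $\xi\delta$ of $P_i$. One of them, say $x$, is not within distance $\xi\delta$ of $P_{i-1}$. Therefore
\[
d(p_i,x)\le\xi\delta,
\qquad\text{and so}\qquad
|d(p_i,y)-\delta|\le2\xi\delta.
\]
That is, $x$ is in the ball and $y$ is in the ring defined by $i$ and $\delta$. It remains to see that this pair is output. Let $q\in P_i$ be within distance $\xi\delta$ of $y$. As $y$ is not in the ball, $q\ne p_i$. Hence $q\in P_{i-1}$, so $i\ge2$, and \eqref{eq:greedy} gives
\[
\xi\delta<d(x,P_{i-1})\le r_i\le d(p_i,q)\le(1+3\xi)\delta\le2\delta.
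\qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:all}
The bound in Theorem~\ref{thm:main} can be replaced by $O(\frac{n}{\eps}\log n)$, and also by $O(\frac{n}{\eps}\log 2\Psi)$.
\end{corollary}

\begin{proof}
If $n>1/\eps$, then $\log\frac2\eps\le\log 2n$. Otherwise, use the $\binom n2\le n/\eps$ pairs of singletons. For the second bound, keep only the scales obtained by rounding down an edge length. There are at most $2+\log_{1+\xi}\Psi$ of these, and the covering argument uses no others.
\end{proof}

\begin{remark}
The greedy permutation takes $O(n^2)$ time to compute, by maintaining the distance from each point to the current prefix. Each pair is then specified by the two numbers $i$ and $\delta$, and its sides can be listed in $O(n)$ time. For $P\subseteq\mathbb{R}^d$, the size bound does not depend on the dimension. However, the sides are not represented by quadtree cells, as they are in the Euclidean construction of \cite{BCH26}.
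\end{remark}

\subsection{Constructing a disjoint \ABC}
\label{sec:disjoint}

To cover each edge exactly once, we give each edge a label, and check that the edges sharing a label form a biclique.

\begin{theorem}
\label{thm:disjoint}
For any set $P$ of $n$ points in a metric space and any $\eps\in(0,1)$, one can construct a disjoint pair decomposition with $O(\frac{n}{\eps}\log\frac{2}{\eps})$ pairs that is both a $\Eps$-\ABC{} and a $\Eps$-\SSPD.
\end{theorem}

\begin{proof}
Let $K=4+\lceil9/\eps\rceil$, and rescale so that the shortest edge has length $K$. For $j\ge0$, let $N_j=\{p_i : r_i>2^j\}$, so that $N_0=P$. Every point of $P$ is within distance $2^j$ of $N_j$: if $N_j\ne P$, apply \eqref{eq:greedy} to the first $p_i\notin N_j$. For $x\in P$, let $x_0=x$, and let $x_j$ be the point of $N_j$ nearest to $x_{j-1}$, breaking ties by the permutation. Then $d(x_{j-1},x_j)\le2^j$, and hence $d(x,x_j)<2^{j+1}$.

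\smallskip
\emph{The labels.}
Given an edge $xy$, let $j$ be the largest index with $d(x_j,y_j)\ge K2^j$. It exists, since $j=0$ qualifies and $P$ is bounded. Name the endpoints so that $x_j=p_i$ comes after $y_j$ in the permutation, and call $x$ the \emph{tail} and $y$ the \emph{head}. The label of the edge is $(i,j,k)$, where $k=\lfloor d(x_j,y_j)/2^j\rfloor\ge K$.

\smallskip
\emph{Each label is a biclique.}
Let $X$ and $Y$ be the sets of tails and heads of the edges labeled $(i,j,k)$. They are disjoint, as $x_j=p_i\ne y_j$ for all $x\in X$ and $y\in Y$. Suppose that $xy$ has this label, with tail $x$, and let $x'\in X$. Then $x'_j=x_j$, and hence $x'_t=x_t$ for all $t\ge j$. So $x'y$ receives the same label as $xy$. Thus $\{X,Y\}$ covers exactly the edges labeled $(i,j,k)$, and these pairs form a disjoint decomposition.

Moving $x\in X$ and $y\in Y$ to $x_j$ and $y_j$ shows that $(k-4)2^j<d(x,y)<(k+5)2^j$. Also, $\diam X<4\cdot2^j$. Since $9\le\eps(k-4)$, this gives \eqref{eq:good}.

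\smallskip
\emph{The number of labels.}
By the maximality of $j$, we have $d(x_{j+1},y_{j+1})<K2^{j+1}$, and so $d(x_j,y_j)<(2K+4)2^j$. Since $p_i\in N_j$ and $y_j\in P_{i-1}$, it follows from \eqref{eq:greedy} that
\[
2^j<r_i\le d(x_j,y_j)<(2K+4)2^j.
\]
For each $i$, this leaves $O(\log K)$ choices for $j$, and $O(K)$ choices for $k$.
\end{proof}

\begin{remark}
Both bounds of Corollary~\ref{cor:all} also hold for disjoint decompositions. The decomposition into singletons is disjoint, and every label has $2^j\le\Psi$, since the longest edge has length $K\Psi$.
\end{remark}

\section{A matching lower bound}
\label{sec:lower}

We perturb the distances between evenly spaced points on a line, so that many of the lengths occur only along paths.

\begin{theorem}
\label{thm:lower}
For every $\eps\in(0,1/100]$ and $n\ge1/\eps^2$, there is a metric on $n$ points for which every $\Eps$-\ABC{} has $\Omega(\frac{n}{\eps}\log\frac{1}{\eps})$ pairs.
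\end{theorem}

\begin{proof}
Let $P=\{1,\dots,n\}$, $m=10\eps n\ge1$, and $\alpha=1+3\eps$. We choose values $f(k)\in[k+m,k+2m]$ for $k=1,\dots,n-1$, and set $d(x,y)=f(|x-y|)$ for $x\ne y$. Any such choice gives a metric, since for distinct $x,y,z$,
\[
d(x,z)\le|x-z|+2m\le(|x-y|+m)+(|y-z|+m)\le d(x,y)+d(y,z).
\]

Let $D$ be the set of odd powers of $\alpha$ in $[2m,n/2]$. For $\delta\in D$, let $k_\delta=\lfloor\delta-m\rfloor$. Then $1\le k_\delta\le n/2$ and $\delta\in[k_\delta+m,k_\delta+2m]$. Any two members of $D$ differ by at least $2m(\alpha^2-1)\ge120\eps^2n>1$, so the $k_\delta$ are distinct. Set $f(k_\delta)=\delta$. For every other $k$, let $f(k)$ be an even power of $\alpha$ in $[k+m,k+2m]$. One exists because
\[
\frac{k+2m}{k+m}\ge1+\frac{m}{n+m}=1+\frac{10\eps}{1+10\eps}\ge1+9\eps\ge\alpha^2.
\]

All lengths are now powers of $\alpha>1+2\eps$, so each pair of a $\Eps$-\ABC{} covers edges of a single length. The edges of length $\delta\in D$ are exactly those of the form $\{x,x+k_\delta\}$. There are at least $n/2$ of them, and they form vertex-disjoint paths. A biclique in such a graph has at most two edges, so each $\delta\in D$ needs at least $n/4$ pairs of its own. Finally,
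\[
|D|\ge\Bigl\lfloor\log_{\alpha^2}\frac{n}{4m}\Bigr\rfloor
\ge\Bigl\lfloor\frac{1}{6\eps}\ln\frac{1}{40\eps}\Bigr\rfloor
=\Omega\Bigl(\frac1\eps\log\frac1\eps\Bigr).
\qedhere
\]
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For $\eps\le1/100$ and $n\ge1/\eps^2$, the worst-case size of a smallest $\Eps$-\ABC{} in a general metric is $\Theta(\frac n\eps\log\frac1\eps)$, whether or not disjointness is required. This counts pairs only. The total number of points in the sides can be quadratic, and an example in \cite{BCH26} shows that this is unavoidable even on the line. Our lower bound does not address Euclidean space of fixed dimension, and we do not know whether the factor $\log\frac1\eps$ is needed there.

\end{document}
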